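\documentclass{article}
\usepackage{amsmath}
\usepackage{amsfonts}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\ad}{\mathrm{ad}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Quant}{\mathrm{Quant}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\red}{/\!\!/}
\begin{document}

\title{A criterion for unitarity in ``quantization commutes with reduction'' for isometric actions on a compact Lie group}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $K$ be a connected compact Lie group with a bi-invariant metric and let $G$ be any closed group of isometries of $K$. K\"ahler quantization with half-forms gives a natural map from the $G$-invariant part of the quantization of $T^{\ast}(K)$ to the quantization of the reduced phase space. Hall and Lewis proved that this map is unitary up to a constant when $K$ is simply connected and acts on itself by conjugation. We determine exactly when their conclusion holds. The map is unitary up to a constant for all values of Planck's constant if and only if the regular part of $K/G$ is locally isometric to a compact Lie group and the dimension of the orbits drops by $0$ or $2$ along each stratum of codimension one in $K/G$.
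\end{abstract}
\tableofcontents

\section{Introduction}

\subsection{The unitarity problem}

A K\"ahler manifold with a Hamiltonian action of a compact group gives rise to two quantum Hilbert spaces. One consists of the invariant vectors in the quantization of the manifold, and the other is the quantization of the symplectic quotient. Guillemin and Sternberg \cite{GS} showed that, for compact manifolds and regular quotients, restriction to the zero set of the momentum map is a linear isomorphism between the two. Whether it respects the inner products is a separate matter, and Hall \cite[Open Problem 9]{H01} asked for general conditions under which it does.

Most of what is known is asymptotic. Hall and Kirwin \cite{HK} found that the Guillemin--Sternberg map need not become unitary as Planck's constant $\hbar$ tends to zero, but that a version with half-forms does. Kirwin \cite{Kir} studied the higher-order terms, and singular quotients are treated by Li \cite{Li} and, more recently, by Galasso \cite{Gal}. For toric manifolds, Mour\~ao, Nunes, Pereira, and Wang \cite{MNPW} approach the problem by changing the polarization.

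\subsection{Isometric actions on a compact group}

Let $K$ be a connected compact Lie group with a bi-invariant metric. Then $T^{\ast}(K)$ is a K\"ahler manifold, isomorphic to the complexification $K_{\C}$, and its half-form quantization was computed by Hall \cite{H02}. Hall and Lewis \cite{HL} considered the case in which $K$ is simply connected and acts on itself by conjugation. They adapted the map of \cite{HK} to this singular quotient and identified it with a map studied by Florentino, Mour\~ao, and Nunes \cite{FMN}. They concluded that for every $\hbar$ it is \textit{exactly} unitary, up to a constant. (A less direct unitary equivalence, without half-forms, is in \cite{BLV}.) They also pointed out that a general criterion for exact unitarity was lacking.

The other family that has been examined is the reduction from $T^{\ast}(K)$ to $T^{\ast}(K/H)$, where $K/H$ is a symmetric space. As discussed in \cite{HK}, the two norms agree when $K/H$ is isometric to a group and not otherwise. The same dichotomy appears in work of Lempert and Sz\H{o}ke \cite{LS14} and Sz\H{o}ke \cite{Sz} on the flatness of fields of quantum Hilbert spaces.

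In this paper we allow an arbitrary closed group $G$ of isometries of $K$. This setting contains both families just described. It also contains all normal homogeneous spaces, the two-sided actions of subgroups of $K\times K$, and gauge theory on any finite lattice.

\subsection{The main results}

The orbit space $K/G$ is stratified by orbit type. We let $Q$ denote the open stratum, consisting of the principal orbits, with its quotient Riemannian metric. A \textbf{wall} is a stratum of codimension one in $K/G$. Its \textbf{multiplicity} is the dimension of a principal orbit minus the dimension of an orbit in the wall. For the action considered in \cite{HL}, $Q$ is the interior of a flat alcove and every wall has multiplicity $2$.

In Section \ref{map.sec} we check that the construction of \cite{HK,HL} makes sense for every $G$. It gives a map $B_{\hbar}$ from the invariant subspace $\Quant(K_{\C})^{G}$ to the holomorphic sections of a line bundle over the regular part of the reduced phase space. The square-integrable sections form the Hilbert space $\Quant(K_{\C}\red G)$.

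\begin{theorem}
\label{main.thm}Let $K$ be a connected compact Lie group with a bi-invariant metric and let $G$ be a closed group of isometries of $K$. The following are equivalent.

\begin{enumerate}
\item For every $\hbar>0$, the map $B_{\hbar}$ is a constant multiple of a unitary map of $\Quant(K_{\C})^{G}$ onto $\Quant(K_{\C}\red G)$.

\item The set of $\hbar>0$ for which $B_{\hbar}$ is a constant multiple of an isometry has a limit point in $[0,\infty)$.

\item The orbit space has the following two properties:
\begin{enumerate}
\item[(a)] $Q$ is locally isometric to a compact Lie group with a bi-invariant metric;
\item[(b)] every wall has multiplicity $0$ or $2$.
\end{enumerate}
\end{enumerate}
\end{theorem}

We do not assume that $K$ is simply connected or semisimple, that $G$ is connected, or that the action has any regularity. The constant is computed in Theorem \ref{unitary.thm}. The following corollary lists some cases of interest, the first of which contains the main theorem of \cite{HL}.

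\begin{corollary}
\label{examples.cor}Call the action \textbf{exact} if the conditions of Theorem \ref{main.thm} hold.

\begin{enumerate}
\item For every $K$ and every isometric automorphism $\tau$ of $K$, the twisted conjugation action $k\cdot x=kx\tau(k)^{-1}$ is exact.

\item The action of a closed subgroup $H$ by right translations is exact if and only if $K/H$ is locally isometric to a compact Lie group with a bi-invariant metric.

\item Let $K_{0}$ be a nonabelian connected compact group. For a finite connected graph, let $K$ be the product of one copy of $K_{0}$ for each edge, all with the same metric, and let $G$ be the group of gauge transformations. The action is exact if and only if the graph has at most one cycle.

\item Let $K_{0}$ be a connected compact group of rank four and dimension $d$. The two-sided action of $\Ad(K_{0})\times SO(d-1)$ on $SO(d)$ is exact. Its orbit space is the quotient of a round $S^{3}$ by the Weyl group of $K_{0}$.
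\end{enumerate}
\end{corollary}

The proof that (a) and (b) suffice (Section \ref{suff.sec}) extends the heat-operator argument of \cite{FMN}. The converse is the harder part. In Section \ref{semi.sec} we show that unitarity forces the leading semiclassical approximation to a heat kernel on $Q$ to be exact. Compact groups are well known to have this property; see Dowker \cite{Dow}. In Section \ref{rigid.sec} we show that, among the orbit spaces $Q$, the resulting equations hold only for those that are locally groups. The argument passes from focal points to holonomy and then applies the Berger--Simons theorem, as is done in rank rigidity theorems such as \cite{MO}.

\begin{remark}
If (a) or (b) fails, Theorem \ref{main.thm} shows that $B_{\hbar}$ is a multiple of an isometry for at most finitely many $\hbar$ in each bounded interval, and hence for no sufficiently small $\hbar$. We do not prove that such isolated values never occur.
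\end{remark}

\section{Preliminaries}

We write $n=\dim K$ and $q=\dim Q$. If $q=0$, both Hilbert spaces are one dimensional and there is nothing to prove, so we assume $q\geq1$. We fix an invariant inner product on the Lie algebra $\mathfrak{g}$ of $G$. Laplacians are taken to be negative operators.

\subsection{The complex structure}

We identify cotangent and tangent bundles by means of the metric, and $T(K)$ with $K\times\mathfrak{k}$ by left translation. The map $(x,\xi)\mapsto xe^{-i\xi}$ then identifies $T^{\ast}(K)$ with $K_{\C}$, making it a K\"ahler manifold with potential $|\xi|^{2}$ \cite{H02}.

Let $\mathcal{R}$ be the algebra spanned by the matrix entries of $K$, or equivalently by the eigenfunctions of $\Delta_{K}$. The holomorphic extensions $f_{\C}$ of its elements are the regular functions on the affine variety $K_{\C}$. If $\gamma(t)=xe^{t\xi}$ is the geodesic with initial data $(x,\xi)$, then
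\begin{equation}
f_{\C}(x,\xi)=\left.f(\gamma(t))\right\vert _{t=-i}. \label{cont}
\end{equation}
Here $f(\gamma(t))$ is a \textbf{trigonometric polynomial}, meaning a finite linear combination of functions $e^{iat}$ with $a$ real. We will use several times that a nonzero trigonometric polynomial is bounded on $\R$ and does not tend to zero at either end of $\R$.

An isometry of $K$ preserves $\mathcal{R}$ and maps geodesics to geodesics. By (\ref{cont}), its lift to $T^{\ast}(K)$ is an algebraic automorphism of $K_{\C}$. The identity component of the isometry group consists of the maps $x\mapsto axb^{-1}$. Thus the vector field on $K$ generated by $\eta\in\mathfrak{g}$ has the form
\begin{equation}
X^{\eta}(x)=\Ad_{x^{-1}}(\eta_{L})-\eta_{R},\qquad\eta_{L},\eta_{R}\in\mathfrak{k}. \label{killing}
\end{equation}

\subsection{The orbit space}

Let $K^{\reg}$ be the union of the principal orbits. Then $Q=K^{\reg}/G$ is a connected real-analytic manifold of nonnegative curvature, usually incomplete. We write $S$ for its scalar curvature and, for nearby points $x$ and $y$, we write $\theta(x,y)=\theta(y,x)$ for the Jacobian of $\exp_{x}$ at $\exp_{x}^{-1}(y)$. Since $K/G$ is a compact Alexandrov space of nonnegative curvature, its balls of radius $r$ have volume at most $Cr^{q}$ \cite[Section 10.6]{BBI}.

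Let $\nu_{x}$ be the normal space to the orbit at $x$. Vectors in $\nu_{x}$ are \textbf{horizontal} and vectors tangent to the orbit are \textbf{vertical}. If $x\in K^{\reg}$, the stabilizer $G_{x}$ acts trivially on $\nu_{x}$, and we identify $\nu_{x}$ with the tangent space of $Q$. It is spanned by the gradients of real elements of $\mathcal{R}^{G}$, since $\mathcal{R}^{G}$ is $C^{1}$-dense in the smooth invariant functions. If $x$ lies over a wall of multiplicity $m$, then $\nu_{x}=\R^{q-1}\oplus\R^{m+1}$, with $G_{x}$ acting trivially on the first summand and transitively on the unit sphere of the second.

A representation is \textbf{polar} if the normal space to a principal orbit is orthogonal to every orbit it meets. We will use the following result \cite[Theorem 1.1 and Corollary 1.2]{LT}.

\begin{theorem}[Lytchak and Thorbergsson]
\label{LT.thm}For $x\in K$ the following are equivalent: the sectional curvature of $Q$ is bounded near the image of $x$; the representation of $G_{x}$ on $\nu_{x}$ is polar; $K/G$ is a Riemannian orbifold near the image of $x$. These conditions hold along all strata of codimension at most two.
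\end{theorem}

For $x\in K^{\reg}$, choose an orthonormal basis $\eta_{1},\ldots,\eta_{n-r}$, where $r=q$, of the orthogonal complement of the Lie algebra of $G_{x}$, and put
\[
v(x)=\left\vert X^{\eta_{1}}(x)\wedge\cdots\wedge X^{\eta_{n-q}}(x)\right\vert .
\]
The orbit of $x$ has volume $C_{G}\,v(x)$ for a constant $C_{G}$. Hence for invariant $f$,
\begin{equation}
\int_{K}f=C_{G}\int_{Q}fv,\qquad\Delta_{K}f=\frac{1}{\sqrt{v}}(\Delta_{Q}-V)(\sqrt{v}f),\qquad V:=\frac{\Delta_{Q}\sqrt{v}}{\sqrt{v}}. \label{radial}
\end{equation}
We can also compute $v^{2}$ as the sum of the squared lengths of all $(n-q)$-fold wedge products formed from a fixed orthonormal basis of $\mathfrak{g}$. By (\ref{killing}), then, $v^{2}$ extends to an element of $\mathcal{R}^{G}$. The description of $\nu_{x}$ above shows that near a point of a wall of multiplicity $m$, the function $v$ is comparable to the $m$th power of the distance to the wall.

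\subsection{Jacobi fields\label{jacobi.sec}}

Fix $x\in K^{\reg}$ and let $N$ be its orbit. Let $E:\nu(N)\rightarrow K$ be the normal exponential map, where $\nu(N)\cong N\times\nu_{x}$. Its Jacobian $J$, normalized to equal $1$ on the zero section, is an invariant real-analytic function. Comparing volumes of invariant sets gives
\begin{equation}
J(w)=\theta(x,y)\frac{v(y)}{v(x)},\qquad y=xe^{w}, \label{Jtheta}
\end{equation}
for small $w\in\nu_{x}$.

Let $\xi\in\nu_{x}$ and $\gamma(t)=xe^{t\xi}$. The variations of $\gamma$ through geodesics leaving $N$ orthogonally give an $n$-dimensional space $\Lambda$ of Jacobi fields, which contains the fields $X^{\eta}$. In a parallel frame they satisfy $Y''+RY=0$, with the constant operator $R=-\frac{1}{4}\ad_{\xi}^{2}\geq0$, so they are entire in $t$. We have $\langle Y',Z\rangle=\langle Y,Z'\rangle$ for $Y,Z\in\Lambda$. For each real $t$ there is therefore an orthogonal decomposition
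\begin{equation}
T_{\gamma(t)}K=\{Y(t):Y\in\Lambda\}\oplus\{Y'(t):Y\in\Lambda,\ Y(t)=0\}, \label{split}
\end{equation}
which at $t=0$ is $T_{x}N\oplus\nu_{x}$. The determinant of $Y\mapsto Y(t)$ is a constant multiple of $t^{q}J(t\xi)$. The relation $U(t)Y(t)=Y'(t)$ defines a meromorphic family of symmetric operators satisfying
\begin{equation}
U'+U^{2}+R=0. \label{riccati}
\end{equation}
The next result is of a type used by Lempert and Sz\H{o}ke in \cite{LS91}.

\begin{proposition}
\label{herglotz.prop}The entire function $J(t\xi)$ has only real zeros. Let $t_{k}$ be the poles of $U$ and let $\mathrm{pr}_{k}$ be the orthogonal projection onto the second summand in (\ref{split}) at $t=t_{k}$. Then there are constant operators $C_{0}$ and $C_{1}$ with
\[
U(t)=C_{0}+C_{1}t+\sum_{k}\left(\frac{1}{t-t_{k}}+\frac{t_{k}}{1+t_{k}^{2}}\right)\mathrm{pr}_{k}.
\]
\end{proposition}

\begin{proof}
Take a nonzero $Y\in\Lambda\otimes\C$, fix $a\in\R$, and put $\psi(b)=|Y(a+ib)|^{2}$. With Hermitian inner products,
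\[
\psi'=-2\operatorname{Im}\langle Y',Y\rangle,\qquad\psi''=2|Y'|^{2}+2\langle RY,Y\rangle\geq0.
\]
The symmetry of $\langle Y',Z\rangle$ on $\Lambda$ gives $\psi'(0)=0$. If $\psi$ vanished at some $b\neq0$, it would vanish between $0$ and $b$, which is impossible. Thus $J(t\xi)\neq0$ for nonreal $t$. Also $\psi'\geq0$ for $b>0$, so $\operatorname{Im}U\leq0$ in the upper half-plane. The Herglotz representation gives the stated formula, with the residues of $U$ in place of the $\mathrm{pr}_{k}$. Expanding $UY=Y'$ at $t_{k}$ shows that the residue is zero on the first summand of (\ref{split}) and the identity on the second.
\end{proof}

\subsection{A mean value formula}

Let $L$ be a simply connected Lie group with a bi-invariant metric, that is, a product of a Euclidean space and compact simple groups. We identify $T(L)$ with $L_{\C}$ as before. Let $\delta_{L}$ be half the sum of the positive roots, and let $j_{L}$ be the entire invariant function on $\mathfrak{l}_{\C}$ given on a Cartan subalgebra by
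\[
j_{L}(H)=\prod_{\alpha>0}\frac{\sin(\alpha(H)/2)}{\alpha(H)/2}.
\]
Then $j_{L}^{2}$ is the Jacobian of the exponential map. The formulas for the radial parts of the Laplacians on $L$ and $\mathfrak{l}$ (see \cite[Chapter II]{Hel}) give, for class functions $u$,
\begin{equation}
\Delta_{\mathfrak{l}}(j_{L}\cdot u\circ\exp)=j_{L}\cdot\left((\Delta_{L}-|\delta_{L}|^{2})u\right)\circ\exp. \label{HC}
\end{equation}
Suppose $u$ is any solution of $\Delta_{L}u=-\lambda u$, with $\lambda\geq0$, and put $a=(\lambda+|\delta_{L}|^{2})^{1/2}$. We translate $u$, average it over conjugations, and apply (\ref{HC}) and the Euclidean mean value theorem. The result is
\begin{equation}
\int_{|w|=1}j_{L}(tw)u(xe^{tw})\,dw=u(x)\int_{|w|=1}e^{itaw_{1}}\,dw. \label{mean}
\end{equation}

Let $\Gamma$ be a discrete cocompact group of isometries of $L$, with a homomorphism $\Gamma\rightarrow\{\pm1\}$. We call a function on $L$ or $T(L)$ \textbf{alternating} if it transforms by this homomorphism. Let $\mu_{\hbar}^{L}$ be $e^{-|\xi|^{2}/\hbar}j_{L}(2i\xi)$ times the Liouville measure. The following is a version for $L/\Gamma$ of the isometry theorem for the Segal--Bargmann transform \cite{H94}.

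\begin{proposition}
\label{norm.prop}Let $u$ be a real alternating function with $\Delta_{L}u=-\lambda u$. Then $u$ has a holomorphic extension $u_{\C}$ to $L_{\C}$, which is square integrable over $T(L)/\Gamma$ with respect to $\mu_{\hbar}^{L}$. For every square-integrable alternating holomorphic function $\Psi$,
\[
\int_{T(L)/\Gamma}\Psi\,\overline{u_{\C}}\,d\mu_{\hbar}^{L}=(\pi\hbar)^{(\dim L)/2}e^{\hbar(\lambda+|\delta_{L}|^{2})}\int_{L/\Gamma}\Psi u.
\]
\end{proposition}

\begin{proof}
Since $u$ is bounded, it is a multiple of its convolution with the heat kernel, and so it extends holomorphically \cite{H94,H02}. For any alternating holomorphic $\Psi$, consider the entire function
\[
I(t)=\int\Psi(xe^{tw})\,u_{\C}(xe^{-tw})\,j_{L}(2tw)\,dw\,dx,
\]
the integral being over the unit tangent bundle of $L$ modulo $\Gamma$. For real $t$, the invariance of Liouville measure under the geodesic flow lets us replace $x$ by $xe^{-tw}$. Then (\ref{mean}) gives
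\[
I(t)=\int_{L/\Gamma}\Psi u\cdot\int_{|w|=1}e^{2itaw_{1}}\,dw.
\]
We put $t=-is$ and integrate against $e^{-s^{2}/\hbar}s^{\dim L-1}ds$. The choice $\Psi=u_{\C}$ proves square integrability, and the general formula follows by Fubini's theorem.
\end{proof}

\section{The two Hilbert spaces and the map between them\label{map.sec}}

\subsection{Reduction of the quantum Hilbert space}

Let $\beta$ be the holomorphic $n$-form on $K_{\C}$ extending the Riemannian volume form of $K$, and let $\varepsilon$ be the Liouville measure. Define $|\beta|$ by $|\beta\wedge\bar{\beta}|=2^{n}|\beta|^{2}\varepsilon$. As in \cite{H02} and \cite[Section 3.1]{HL}, the space $\Quant(K_{\C})$ consists of the sections
\[
\psi=Fe^{-|\xi|^{2}/(2\hbar)}\otimes\sqrt{\beta},
\]
where $F$ is holomorphic and
\[
\Vert\psi\Vert^{2}=\int_{K_{\C}}|F|^{2}\,d\mu_{\hbar}<\infty,\qquad\mu_{\hbar}:=e^{-|\xi|^{2}/\hbar}|\beta|\,\varepsilon.
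\]
The group $G$ preserves $\beta$ up to sign, and hence preserves $\mu_{\hbar}$. We let $\Quant(K_{\C})^{G}$ be the subspace on which $F$ is $G$-invariant. For connected $G$, this is the joint kernel of the quantized components of the momentum map, by the computation in \cite[Section 3.2]{HL}. The functions $f_{\C}$ with $f\in\mathcal{R}^{G}$ are dense in it, by the holomorphic Peter--Weyl theorem \cite[Theorem 9]{H94}.

\subsection{Reduction of the classical phase space}

The zero set of the momentum map $\phi$ consists of the horizontal vectors. Let $\mathcal{X}$ be the irreducible affine variety with coordinate ring $\mathcal{R}^{G}$, and let $\Pi:K_{\C}\rightarrow\mathcal{X}$ be the quotient map. Since the K\"ahler potential is an invariant exhaustion function, the following facts hold \cite{HeL,Sj}. The map $\Pi$ induces a homeomorphism of $\phi^{-1}(0)/G$ with $\mathcal{X}$. The $G_{\C}$-orbits meeting $\phi^{-1}(0)$ are the closed ones, and the stabilizer in $G_{\C}$ of a point of $\phi^{-1}(0)$ is the complexification of its stabilizer in $G$. The orbit-type strata are smooth, locally closed subvarieties of $\mathcal{X}$, on which the reduced symplectic form is K\"ahler.

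We let $P\subset\mathcal{X}$, the \textbf{regular part} of the reduced phase space, be the stratum whose stabilizers are the principal stabilizers of the action on $K$. It contains $T^{\ast}(Q)$, which is open in $\mathcal{X}$. Thus $P$ is Zariski open and connected, of complex dimension $q$.

The complement of $T^{\ast}(Q)$ in $P$ has measure zero. Indeed, choose a nonzero $f\in\mathcal{R}^{G}$ vanishing on $\mathcal{X}\setminus P$, and hence on $K\setminus K^{\reg}$. The complement lies in the zero set of the nonzero real-analytic function $[x,\xi]\mapsto f(x)$ on $P$.

\subsection{Quantization of the reduced phase space}

At a point of $\phi^{-1}(0)$ over $P$, choose an orthonormal basis $\eta_{1},\ldots,\eta_{n-q}$ of the orthogonal complement of the Lie algebra of the stabilizer. Following \cite[Section 6.1]{HL}, we contract $\beta$ with the corresponding vector fields on $K_{\C}$:
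\[
\beta':=\pm\,i_{X^{\eta_{1}}\wedge\cdots\wedge X^{\eta_{n-q}}}\beta.
\]
This formula defines, up to sign, a nowhere-vanishing holomorphic $q$-form on $P$. To see this, note that the normal space to the $G_{\C}$-orbit has the same dimension as $P$, so the stabilizer acts trivially on it. By the slice theorem, $\Pi^{-1}(P)\rightarrow P$ is a submersion whose fibers are orbits. The complex bilinear extension of the inner product on $\mathfrak{g}$ is nondegenerate on the Lie algebras of the stabilizers. We may therefore perform the contraction on all of $\Pi^{-1}(P)$, with local holomorphic choices of orthonormal bases. Up to sign, the result is independent of the basis and $G_{\C}$-invariant. It annihilates the orbit directions, so it descends to $P$.

The prequantum bundle descends to $P$, together with its holomorphic section $e^{-|\xi|^{2}/(2\hbar)}$. Locally we may choose a half-form bundle and a section $\sqrt{\beta'}$, which is determined up to a fourth root of unity. We glue the local tensor products so that the sections $e^{-|\xi|^{2}/(2\hbar)}\otimes\sqrt{\beta'}$ agree on overlaps, as we must if contraction is to be globally defined. When a global half-form bundle exists, this amounts to twisting the prequantum bundle by a flat bundle, which is the device used in \cite[Section 5.2]{HL}. Let $\varepsilon'$ be the Liouville measure on $P$ and define $|\beta'|$ by $|\beta'\wedge\bar{\beta}'|=2^{q}|\beta'|^{2}\varepsilon'$.

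\begin{definition}
The space $\Quant(K_{\C}\red G)$ consists of the sections $\Phi e^{-|\xi|^{2}/(2\hbar)}\otimes\sqrt{\beta'}$, where $\Phi$ is holomorphic on $P$ and the squared norm
\[
\int_{P}|\Phi|^{2}\,d\mu_{\hbar}',\qquad\mu_{\hbar}':=e^{-|\xi|^{2}/\hbar}|\beta'|\,\varepsilon',
\]
is finite. The \textbf{``quantization commutes with reduction'' map} is
\[
B_{\hbar}\left(Fe^{-|\xi|^{2}/(2\hbar)}\otimes\sqrt{\beta}\right)=\left.F\right\vert _{P}\,e^{-|\xi|^{2}/(2\hbar)}\otimes\sqrt{\beta'}.
\]
\end{definition}

In the setting of \cite{HL}, $\beta'$ is $\pm\sigma_{\C}^{2}$ times the invariant volume form of the complex maximal torus, where $\sigma$ is the Weyl denominator. Writing sections in terms of $\sigma_{\C}\Phi$ recovers the Hilbert space and the map of that paper. From now on we identify sections with the functions $F$ and $\Phi$.

\subsection{Computing the half-form}

Let $(x,\xi)\in T^{\ast}(Q)$, let $c$ be the geodesic in $Q$ with these initial data, and define, for small $t$, the even analytic function
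\[
D(t)=v(c(t))\,v(c(-t))\,\theta(c(-t),c(t)).
\]

\begin{proposition}
\label{halfform.prop}The real-analytic function $s\mapsto|\beta'|^{2}(x,s\xi)$ on $\R$ agrees with $D(is)$ for small $s$. Furthermore, $|\beta|=j_{K}(2i\xi)$, and there is a constant $C$ with $|\beta'|\leq Ce^{C|\xi|}$ on $P$.
\end{proposition}

\begin{proof}
By scaling, it suffices to treat $s=1$ with $\xi$ small. Choose real elements $y_{1},\ldots,y_{q}$ of $\mathcal{R}^{G}$ that are coordinates on $Q$ near $x$. Their extensions $z_{1},\ldots,z_{q}$ are holomorphic coordinates on $P$ near $x$. On the zero section, $\beta'$ restricts to $\pm v\,d\mathrm{vol}_{Q}$, and so $\beta'$ is the holomorphic extension of this form.

For real $t$, consider the map $(x,\xi)\mapsto(c(t),c(-t))$. It is the composition of the geodesic flow with $(y,w)\mapsto(\exp_{y}(2tw),y)$. It therefore pulls back the product of two copies of $v\,d\mathrm{vol}_{Q}$ to $\pm(2t)^{q}D(t)\varepsilon'$. We continue this identity to $t=-i$. By (\ref{cont}), the coordinates of $c(t)$ and $c(-t)$ become $z$ and $\bar{z}$, and we obtain $|\beta'\wedge\bar{\beta}'|=2^{q}D(i)\varepsilon'$.

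Taking $G$ trivial gives the formula for $|\beta|$, which is also in \cite{H02}. In particular, $1\leq|\beta|\leq e^{C|\xi|}$. Finally, $|\beta'|$ is $|\beta|$ times the length of $X^{\eta_{1}}\wedge\cdots\wedge X^{\eta_{n-q}}$ in the K\"ahler metric. In left-invariant frames, the differential of $(x,\xi)\mapsto xe^{-i\xi}$ grows at most exponentially in $|\xi|$, and so does its inverse, since the Jacobian is $|\beta|^{2}\geq1$. The same is then true of the K\"ahler metric and of the lengths of the $X^{\eta}$.
\end{proof}

\section{Orbit spaces modeled on a group\label{suff.sec}}

Throughout this section we assume Condition (a) of Theorem \ref{main.thm}. Let $L$ be the simply connected group to which $Q$ is locally isometric. By Theorem \ref{LT.thm}, $K/G$ is a compact Riemannian orbifold, and by continuity it is locally symmetric and modeled on $L$. A complete orbifold modeled on $L$ is a global quotient \cite[Section 13.3]{Rat}. Thus
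\[
K/G=L/\Gamma
\]
for a discrete cocompact group $\Gamma$ of isometries of $L$.

In both descriptions, the dimension of the stratum through a point is the dimension of the Euclidean factor of the tangent cone. Hence the preimage $L^{\reg}$ of $Q$ is the set on which $\Gamma$ acts freely, and the points over walls are those whose stabilizer is generated by one reflection. We call the fixed set of a reflection in $\Gamma$ a \textbf{mirror}. A reflection acts nontrivially on just one de Rham factor of $L$, and an irreducible symmetric space with a totally geodesic hypersurface has constant curvature \cite{Iw}. Each mirror is therefore the preimage of a hyperplane in the Euclidean factor or of a great sphere in a factor $SU(2)=S^{3}$.

We call a geodesic $c$ in $L$ \textbf{generic} if it starts in $L^{\reg}$ and meets no stratum of codimension greater than one. Almost every geodesic is generic. Horizontal geodesics obey the law of reflection at the walls \cite[Section 4.2]{LT}. Consequently, a generic $c$ has the same image in $K/G$, for all time, as a horizontal geodesic $\gamma$ with corresponding initial data.

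\subsection{A substitute for the Weyl denominator}

We regard invariant functions on $K$ as $\Gamma$-invariant functions on $L$.

\begin{proposition}
\label{lift.prop}Every $f\in\mathcal{R}^{G}$ is real analytic on $L$.
\end{proposition}

\begin{proof}
Along a generic geodesic of unit speed, $f(c(t))=f(\gamma(t))$ extends to an entire function bounded by $Ce^{C|t|}$, with $C$ independent of $c$. By continuity of $f$ and Montel's theorem, the same holds along every geodesic of unit speed. Cauchy's estimates give $|w^{k}f|\leq C'k!\,|w|^{k}$ for every left-invariant vector field $w$. If $w_{1},\ldots,w_{q}$ is a basis, the elliptic operator $\sum_{i}w_{i}^{2k}$ thus maps $f$ to a bounded function for every $k$, and so $f$ is smooth. Now $f(xe^{w})=\sum_{k}(w^{k}f)(x)/k!$ is a series of homogeneous polynomials in $w$ bounded by $C'|w|^{k}$, which proves analyticity.
\end{proof}

In particular, $v^{2}$ is analytic on $L$, and it vanishes to order $2m$ over a wall of multiplicity $m$. Since mirrors are connected, each mirror has a well-defined multiplicity.

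\begin{proposition}
\label{sigma.prop}The function $V$ in (\ref{radial}) is constant if and only if every wall has multiplicity $0$ or $2$. In that case $v=\sigma^{2}$, where $\sigma$ is a real eigenfunction of $\Delta_{L}$ that transforms under $\Gamma$ by a homomorphism into $\{\pm1\}$.
\end{proposition}

\begin{proof}
Near a point over a wall of multiplicity $m$, the function $\sqrt{v}$ is $r^{m/2}$ times a positive analytic function, where $r$ is the distance to the mirror. Hence
\[
V=\frac{m(m-2)}{4r^{2}}+O(r^{-1}),
\]
and $V$ can be constant only if $m$ is $0$ or $2$.

Conversely, suppose all multiplicities are $0$ or $2$. The set of mirrors of multiplicity $2$ is $\Gamma$-invariant, and in particular invariant under its own reflections. Those belonging to a given factor $S^{3}$ are the mirrors of a finite reflection group in $O(4)$. The product of their linear equations is a harmonic polynomial, and so an eigenfunction on $S^{3}$. The projection of $\Gamma$ to the isometry group of the Euclidean factor is crystallographic, so the mirrors belonging to that factor are invariant under a lattice of translations. After a change of origin, they are the hyperplanes $\alpha(H)\in2\pi\mathbb{Z}$ of a reduced root system, which need not span the space \cite[Chapter VI, \S2]{Bou}. The Weyl denominator $\prod_{\alpha>0}\sin(\alpha(H)/2)$ of this system is again an eigenfunction. Let $\sigma_{0}$ be the product of all these eigenfunctions.

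Along a generic geodesic, both $v^{2}$ and $\sigma_{0}^{4}$ are trigonometric polynomials. They have the same real zeros, all of order four, and $\sigma_{0}^{4}$ has no other zeros. By (\ref{Jtheta}), the identity
\[
J(t\xi)^{2}\,v^{2}(x)=j_{L}(t\xi)^{4}\,v^{2}(\gamma(t))
\]
holds for small $t$, and so for all complex $t$. By Proposition \ref{herglotz.prop}, $v^{2}$ has no other zeros either. Hadamard's theorem shows that the ratio of the two functions is $e^{at+b}$, with $a$ and $b$ real. Since both are trigonometric polynomials, $a=0$. Generic geodesics are dense, so $v^{2}/\sigma_{0}^{4}$ is locally constant on $L^{\reg}$, and then constant by analyticity. Thus $v=\sigma^{2}$ for a multiple $\sigma$ of $\sigma_{0}$. Since $\sigma$ is analytic and $\sigma^{2}$ is invariant, each element of $\Gamma$ maps $\sigma$ to $\pm\sigma$.
\end{proof}

\subsection{Unitarity of the map}

\begin{theorem}
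\label{unitary.thm}Assume Conditions (a) and (b), and write $\Delta_{L}\sigma=-\kappa\sigma$. For every $\hbar>0$, the map $B_{\hbar}$ takes $\Quant(K_{\C})^{G}$ onto $\Quant(K_{\C}\red G)$, and
\[
\Vert B_{\hbar}\psi\Vert^{2}=\frac{e^{\hbar(\kappa+|\delta_{L}|^{2}-|\delta_{K}|^{2})}}{C_{G}\,(\pi\hbar)^{(n-q)/2}}\,\Vert\psi\Vert^{2}.
\]
\end{theorem}

\begin{proof}
We use ``alternating'' to mean transforming as $\sigma$ does. Let $\{f_{k}\}\subset\mathcal{R}^{G}$ be a real orthonormal basis of $L^{2}(K)^{G}$ with $\Delta_{K}f_{k}=-\lambda_{k}f_{k}$, and put $u_{k}=\sigma f_{k}$. By Proposition \ref{lift.prop} and (\ref{radial}), $u_{k}$ is a smooth alternating function on $L$ satisfying
\[
\Delta_{L}u_{k}=-(\lambda_{k}+\kappa)u_{k}.
\]
The $u_{k}$ form an orthogonal basis for the alternating functions that are square integrable over $L/\Gamma$, and each has squared norm $1/C_{G}$.

Let $\rho:T(L^{\reg})\rightarrow T^{\ast}(Q)\subset P$ be the quotient by $\Gamma$. Continuing analytically along geodesics, and using (\ref{cont}) and Proposition \ref{halfform.prop}, we find that
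\begin{equation}
\sigma_{\C}\cdot((f_{k})_{\C}\circ\rho)=(u_{k})_{\C},\qquad|\beta'|\circ\rho=|\sigma_{\C}|^{2}j_{L}(2i\xi). \label{transfer}
\end{equation}
Since $T^{\ast}(Q)$ has full measure in $P$, the map $\Phi\mapsto\sigma_{\C}\cdot(\Phi\circ\rho)$ converts inner products for $\mu_{\hbar}'$ into inner products for $\mu_{\hbar}^{L}$. We apply Proposition \ref{norm.prop}, first to $L$ and then to the universal cover of $K$. The functions $(f_{k})_{\C}$ are orthogonal for both $\mu_{\hbar}'$ and $\mu_{\hbar}$, with squared norms
\[
C_{G}^{-1}(\pi\hbar)^{q/2}e^{\hbar(\lambda_{k}+\kappa+|\delta_{L}|^{2})}\quad\text{and}\quad(\pi\hbar)^{n/2}e^{\hbar(\lambda_{k}+|\delta_{K}|^{2})},
\]
respectively. This proves the norm identity on a dense subspace. It extends to all $\psi$, because norm convergence of holomorphic functions implies pointwise convergence.

The range of $B_{\hbar}$ is now closed, so it remains to show that any $\Phi$ orthogonal to the range is zero. By (\ref{transfer}), the meromorphic function $(u_{k})_{\C}/\sigma_{\C}$ is bounded by $C_{k}e^{C_{k}|\xi|}$ on a dense subset of $L_{\C}$, and is therefore holomorphic. Finitely many of the $f_{k}$ generate $\mathcal{R}^{G}$, so $\rho$ extends to a holomorphic map of $L_{\C}$ into $\mathcal{X}$. The function $\Psi=\sigma_{\C}\cdot(\Phi\circ\rho)$ is then holomorphic off the proper analytic subset $\rho^{-1}(\mathcal{X}\setminus P)$, and it is locally square integrable. Such a function extends holomorphically \cite[Theorem 1.13 and Proposition 1.14]{Ohs}, and the extension is alternating. It is orthogonal to every $(u_{k})_{\C}$, so by Proposition \ref{norm.prop} its restriction to $L$ is orthogonal to every $u_{k}$. Hence $\Psi=0$ and $\Phi=0$.
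\end{proof}

\section{The semiclassical consequence of unitarity\label{semi.sec}}

We now drop Conditions (a) and (b). The goal of this section is to turn unitarity into a pair of differential equations on $Q$.

\begin{theorem}
\label{pde.thm}Assume Point 2 of Theorem \ref{main.thm}. Then $V-S/6$ is constant, and for each $x\in Q$ the function $a=\theta(x,\cdot)^{-1/2}$ satisfies
\begin{equation}
\Delta_{Q}a=\frac{S}{6}\,a \label{wkb}
\end{equation}
in a neighborhood of $x$.
\end{theorem}

By Proposition \ref{halfform.prop} and the finiteness of the volume of $Q$, all functions of exponential growth in $|\xi|$ are integrable for $\mu_{\hbar}$ and $\mu_{\hbar}'$. Let $m_{\hbar}$ and $m_{\hbar}'$ be the probability measures on $\mathcal{X}$ proportional to $\Pi_{\ast}\mu_{\hbar}$ and $\mu_{\hbar}'$. If $B_{\hbar}$ is a multiple of an isometry, then
\begin{equation}
\int f_{\C}\,\overline{g_{\C}}\,dm_{\hbar}=\int f_{\C}\,\overline{g_{\C}}\,dm_{\hbar}',\qquad f,g\in\mathcal{R}^{G}. \label{moments}
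\end{equation}
Both sides are analytic in $\hbar>0$. Wherever the limit point in Point 2 lies, therefore, (\ref{moments}) holds for a sequence of values of $\hbar$ tending to zero. All asymptotic statements below refer to this sequence.

\subsection{Localization}

Measures with tails like these need not be determined by their moments. The following weaker statement is enough, and it lets us stay away from the singularities of $\mathcal{X}$.

\begin{proposition}
\label{local.prop}For $\chi\in C_{c}^{\infty}(P)$, we have $\int\chi\,dm_{\hbar}-\int\chi\,dm_{\hbar}'=O(\hbar^{\infty})$.
\end{proposition}

\begin{proof}
Embed $\mathcal{X}$ in $\C^{d}$ using generators of $\mathcal{R}^{G}$. Extend $\chi$ by zero to $\mathcal{X}$, and then to an element of $C_{c}^{\infty}(\C^{d})$. By (\ref{moments}), the two measures agree on polynomials in $z$ and $\bar{z}$. On $K_{\C}$ we have $|z|\leq Ce^{C|\xi|}$ and $1\leq|\beta|\leq e^{C|\xi|}$. A Gaussian integral then gives $\int|z|^{2k}dm_{\hbar}\leq C_{1}^{k}e^{C_{1}k^{2}\hbar}$ for $k\geq1$. Thus for some constant $A$,
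\[
\int|z|^{2k}dm_{\hbar}'=\int|z|^{2k}dm_{\hbar}\leq A^{2k},\qquad1\leq k\leq1/\hbar.
\]
Choose $r\geq4A$ so that $\chi$ is supported in $\{|z|\leq r\}$. By Jackson's theorem, there are polynomials $\chi_{k}$ in $z$ and $\bar z$, of degree at most $k$, that approximate $\chi$ on this ball with error $\epsilon_{k}=O(k^{-\infty})$. Chebyshev's bound, applied on real lines through the origin, gives $|\chi_{k}(z)|\leq C(2|z|/r)^{k}$ outside the ball. Hence
\[
|\chi-\chi_{k}|\leq\epsilon_{k}+C(2|z|/r)^{2k}
\]
everywhere. For $k=\lfloor1/\hbar\rfloor$, the integral of the right-hand side against either measure is at most $\epsilon_{k}+C4^{-k}$.
\end{proof}

\subsection{Comparing the expansions}

Define a formal power series $T_{\tau}$ in $\tau$, whose coefficients are differential operators on $Q$, by the asymptotic expansion
\[
T_{\tau}u(x)\sim(4\pi\tau)^{-q/2}\int u(\exp_{x}w)\,\theta(x,\exp_{x}w)^{1/2}e^{-|w|^{2}/(4\tau)}\,dw,
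\]
the integral being over a small ball in $T_{x}Q$. By (\ref{HC}), the corresponding series on $K$ is $e^{\tau(\Delta_{K}-|\delta_{K}|^{2})}$.

\begin{proposition}
\label{formal.prop}There is a scalar power series $b(\tau)$, with $b(0)=1$, such that $T_{\tau}=b(\tau)e^{\tau(\Delta_{Q}-V)}$.
\end{proposition}

\begin{proof}
Let $f,g\in C_{c}^{\infty}(Q)$ be real. Extend them to $\tilde{f},\tilde{g}\in C_{c}^{\infty}(T^{\ast}(Q))$ so that $\bar{\partial}\tilde{f}$ and $\bar{\partial}\tilde{g}$ vanish to infinite order on the zero section. By (\ref{cont}) and Proposition \ref{halfform.prop}, the Taylor series in $s$ of $(\tilde{f}\,\overline{\tilde{g}}\,|\beta'|)(x,s\xi)$ is obtained from that of
\[
f(c(t))\,g(c(-t))\,D(t)^{1/2}
\]
by putting $t=-is$. We integrate the last expression over the unit tangent bundle. For small real $t$, invariance under the geodesic flow turns the integral into
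\[
\int_{Q}(\sqrt{v}g)(x)\int_{|w|=1}(\sqrt{v}f)(\exp_{x}2tw)\,\theta(x,\exp_{x}2tw)^{1/2}\,dw\,dx.
\]
Integrating the Taylor series against $e^{-s^{2}/\hbar}s^{q-1}ds$, we obtain
\[
(\pi\hbar)^{-q/2}\int\tilde{f}\,\overline{\tilde{g}}\,d\mu_{\hbar}'\sim\int_{Q}T_{-\hbar}(\sqrt{v}f)\,\sqrt{v}g.
\]
The same computation applies on $K_{\C}$ to the bounded smooth functions $\tilde{f}\circ\Pi$ and $\tilde{g}\circ\Pi$. In view of (\ref{radial}), it gives
\[
(\pi\hbar)^{-n/2}\int\tilde{f}\,\overline{\tilde{g}}\,d(\Pi_{\ast}\mu_{\hbar})\sim C_{G}\,e^{\hbar|\delta_{K}|^{2}}\int_{Q}e^{-\hbar(\Delta_{Q}-V)}(\sqrt{v}f)\,\sqrt{v}g.
\]
Now apply Proposition \ref{local.prop} with $\chi=\tilde{f}\,\overline{\tilde{g}}$. The total mass of $\mu_{\hbar}$ is $(\pi\hbar)^{n/2}e^{\hbar|\delta_{K}|^{2}}$. One choice of $f=g\neq0$ shows that the total mass of $(\pi\hbar)^{-q/2}\mu_{\hbar}'$ has an asymptotic power series with nonzero constant term. The two expansions therefore agree up to a scalar series independent of $f$ and $g$, which proves the claim.
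\end{proof}

\begin{proof}[Proof of Theorem \ref{pde.thm}]
Fix $x$ and put $W=(\Delta_{Q}a)/a-V$. The series $T_{\tau}u(x)$ is the expansion of the integral of $u$ against the kernel
\[
k_{\tau}=(4\pi\tau)^{-q/2}e^{-d(x,\cdot)^{2}/(4\tau)}a.
\]
A computation in polar coordinates gives $(\partial_{\tau}-\Delta_{Q}+V)k_{\tau}=-Wk_{\tau}$. Together with Proposition \ref{formal.prop}, this shows that
\[
T_{\tau}(Wu)(x)=-\frac{b'(\tau)}{b(\tau)}T_{\tau}u(x)
\]
for all $u$. In particular, $W(x)=-b'(0)$. Taking $u=1$ and $u=W$ near $x$, we also obtain
\[
T_{\tau}(W^{2})(x)\,T_{\tau}(1)(x)-\left(T_{\tau}(W)(x)\right)^{2}=0.
\]
Suppose the Taylor series of $W-W(x)$ had a lowest nonzero term, of degree $k$. Then the coefficient of $\tau^{k}$ on the left would be the variance of that term for a Gaussian measure, which is positive. Since $W$ is analytic, we conclude that $W\equiv-b'(0)$ near $x$.

In normal coordinates, $a=1+\Ric(w,w)/12+O(|w|^{3})$, so $W(x)=S(x)/6-V(x)$. Since $x$ is arbitrary, $S/6-V\equiv-b'(0)$ on $Q$, and (\ref{wkb}) follows.
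\end{proof}

\section{Rigidity of the orbit space\label{rigid.sec}}

\begin{theorem}
\label{rigid.thm}Suppose that $V-S/6$ is constant and that (\ref{wkb}) holds for every $x\in Q$. Then $Q$ is locally isometric to a compact Lie group with a bi-invariant metric.
\end{theorem}

We assume these hypotheses throughout the section and prove the theorem through a series of propositions.

\subsection{Focal points}

We return to the notation of Section \ref{jacobi.sec}. The first step is to show that the normal exponential map has no folds. The conclusion is a generic form of the condition that characterizes taut submanifolds in Wiesendorf's work \cite{Wie}. For kernels of dimension at least two, the argument is due to Warner \cite{War}.

\begin{proposition}
\label{fold.prop}Let $\Sigma\subset\nu(N)$ be a hypersurface along which $\ker dE$ has constant dimension $m\geq1$. Then $\ker dE$ is tangent to $\Sigma$.
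\end{proposition}

\begin{proof}
Fix $p\in\Sigma$. Differentiating $dE$ in a direction $X$ gives a linear map $A_{X}:\ker dE_{p}\rightarrow\operatorname{coker}dE_{p}$. It vanishes when $X$ is tangent to $\Sigma$, since the rank is constant there. When $X$ is the radial direction, $A_{X}$ sends a field $Y\in\Lambda$ with $Y(1)=0$ to the class of $Y'(1)$, and this is an isomorphism $A$ by (\ref{split}). Thus $A_{X}=\ell(X)A$, where $\ell$ is a linear form with kernel $T_{p}\Sigma$. The symmetry of second derivatives gives $\ell(X)X'=\ell(X')X$ for $X,X'\in\ker dE_{p}$. If $m\geq2$, it follows that $\ell$ vanishes on $\ker dE_{p}$.

Suppose, then, that $m=1$ and that $\ell$ does not vanish on the kernel. Since $dJ_{p}$ is a nonzero multiple of $\ell$, the map $E$ has a Whitney fold at $p$. In suitable coordinates $E(s,w)=(s^{2},w)$, and $J$ is $s$ times a nonvanishing function.

By (\ref{radial}), (\ref{Jtheta}), and our hypotheses, there is a constant $\lambda$ such that
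\begin{equation}
\Delta|J|^{-1/2}=\lambda|J|^{-1/2} \label{Jeigen}
\end{equation}
near the zero section, where $\Delta$ is the Laplacian of the metric pulled back by $E$. After division by $|J|^{-1/2}$ and multiplication by a power of $J$, this is an identity between analytic functions on $\nu(N)$. Hence (\ref{Jeigen}) holds wherever $J\neq0$. On the side $s>0$ of the fold, use $y_{1}=s^{2}$ and $w$ as coordinates on $K$. Then $|J|^{-1/2}=y_{1}^{-1/4}u(\sqrt{y_{1}},w)$ with $u$ smooth and positive, and
\[
\Delta|J|^{-1/2}=\tfrac{5}{16}\,|dy_{1}|^{2}\,u\,y_{1}^{-9/4}+O(y_{1}^{-7/4}).
\]
This contradicts (\ref{Jeigen}).
\end{proof}

Let $\mathfrak{z}(\xi)=\ker\ad_{\xi}=\ker R$. Its elements define parallel fields along $\gamma(t)=xe^{t\xi}$. For a Jacobi field $Y$, the component of $Y'(t)$ in $\mathfrak{z}(\xi)$ is independent of $t$; we call it the \textbf{drift} of $Y$. The fields $X^{\eta}$ are bounded and so have zero drift. If $Y$ comes from a family of geodesics with left-trivialized velocities $\xi(s)$, its drift is the component of $\xi'(0)$ in $\mathfrak{z}(\xi)$. It thus vanishes exactly when $\xi'(0)$ is tangent to the adjoint orbit of $\xi$.

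\begin{proposition}
\label{drift.prop}For almost every $\xi\in\nu_{x}$, each $Y\in\Lambda$ that vanishes at some $t\neq0$ has zero drift.
\end{proposition}

\begin{proof}
The zero set of $J$ in $\nu_{x}$ is a countable union of analytic submanifolds on which the rank of $dE$ is constant. Almost every line through the origin misses those of codimension at least two. After rescaling $\xi$, we may therefore assume that $Y(1)=0$ and that $\xi$ lies on a hypersurface $\Sigma\subset\nu(N)$ as in Proposition \ref{fold.prop}.

By that proposition, $E$ maps $\Sigma$, near $\xi$, submersively onto a submanifold $M\subset K$ of codimension $m+1$. For $p\in\Sigma$, let $\zeta(p)$ be the velocity at time $1$ of the corresponding geodesic, and let $e(p)=|p|^{2}/2$. The first variation formula says that $de=\langle\zeta,dE\rangle$. Hence $e$ descends to $M$, and the component of $\zeta(p)$ tangent to $M$ is the gradient of $e$. Let $y=E(\xi)$. On the fiber over $y$, both the length of $\zeta$ and its tangential component are constant, so $\zeta$ takes values in a round $m$-sphere in $T_{y}K\cong\mathfrak{k}$. The differential of $\zeta$ along the fiber is $Y\mapsto Y'(1)$, which is injective, so the image is open in the sphere. It follows that $Y$ is the variation field at $s=0$ of a family
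\[
\gamma_{s}(t)=ye^{(t-1)\zeta(s)}
\]
of geodesics leaving $N$ orthogonally, where $\zeta(s)$ is a rationally parametrized circular arc. Let $Y_{s}$ be the variation field at $s$. Its drift $u(s)$ is the component of $\zeta'(s)$ in $\mathfrak{z}(\zeta(s))$.

We claim that for all but finitely many $s$, the vector $u(s)$ is tangent to $N$ at $\gamma_{s}(0)$. Let $f$ be one of finitely many generators of $\mathcal{R}^{G}$, shifted by a constant so that $f=0$ on $N$. Write $f(yk)=\langle\pi(k)\mathbf{a},\mathbf{b}\rangle$ for a finite-dimensional unitary representation $\pi$. Away from finitely many $s$, we have a spectral decomposition
\[
d\pi(\zeta(s))=\sum_{k}i\lambda_{k}(s)P_{k}(s),
\]
in which $\lambda_{k}$ and $P_{k}$ are analytic and algebraic in $s$. With $c_{k}=\langle P_{k}\mathbf{a},\mathbf{b}\rangle$, the condition $\gamma_{s}(0)\in N$ gives
\[
\sum_{k}c_{k}(s)e^{-i\lambda_{k}(s)}=0.
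\]
Exponentials of algebraic functions with nonconstant pairwise differences are linearly independent over the algebraic functions. (This classical fact is a special case of Ax's theorem \cite{Ax}.) The sum therefore vanishes over each set of indices sharing the same function $\lambda_{k}'$, and so
\begin{equation}
\sum_{k}i\lambda_{k}'(s)c_{k}(s)e^{-i\lambda_{k}(s)}=0. \label{ax}
\end{equation}
On the other hand, $d\pi(u)$ commutes with each $P_{k}$, and $\zeta'-u\in[\mathfrak{k},\zeta]$. Thus
\[
d\pi(u)=\sum_{k}P_{k}\,d\pi(\zeta')\,P_{k}=\sum_{k}i\lambda_{k}'P_{k}.
\]
The left-hand side of (\ref{ax}) is consequently the derivative of $f$ at $\gamma_{s}(0)$ in the direction $u(s)$. The gradients of the generators span the normal space of $N$, so the claim follows.

Now subtract from $Y_{s}$ a field $X^{\eta}$ with the same value at $t=0$. The difference $Z$ still has drift $u(s)$, and $Z'(0)$ is normal to $N$ by (\ref{split}). Hence $|u(s)|^{2}=\langle u(s),Z'(0)\rangle=0$ for all but finitely many $s$. Every invariant polynomial is then constant along $\zeta(s)$, so the arc lies in one adjoint orbit and $u(0)=0$.
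\end{proof}

\subsection{Holonomy}

\begin{proposition}
\label{centralizer.prop}For almost every $\xi\in\nu_{x}$, the horizontal and vertical parts of each $u\in\mathfrak{z}(\xi)$ also belong to $\mathfrak{z}(\xi)$.
\end{proposition}

\begin{proof}
Let $u^{h}$ be the horizontal part of $u$. By Proposition \ref{drift.prop}, $\mathrm{pr}_{k}u=0$ whenever $t_{k}\neq0$. Proposition \ref{herglotz.prop} then gives
\[
U(t)u=\frac{u^{h}}{t}+C_{0}u+tC_{1}u.
\]
Since $Ru=0$, equation (\ref{riccati}) implies $\langle U'u,u\rangle=-|Uu|^{2}$. As $t\rightarrow\infty$, the left-hand side is bounded, so $C_{1}u=0$. The left-hand side then tends to zero, so $C_{0}u=0$. Thus $Uu=u^{h}/t$. Applying (\ref{riccati}) to $u$ gives $Uu^{h}=u^{h}/t$, and applying it to $u^{h}$ gives $Ru^{h}=0$.
\end{proof}

\begin{proposition}
\label{holonomy.prop}Each orbit of the restricted holonomy group of $Q$ in $\nu_{x}\subset\mathfrak{k}$ is contained in a single adjoint orbit.
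\end{proposition}

\begin{proof}
In the bundle of horizontal vectors over $K^{\reg}$, let $\Omega$ be the dense open set on which $\dim\mathfrak{z}(\xi)$ is locally constant. By continuity, the conclusion of Proposition \ref{centralizer.prop} holds on all of $\Omega$. Let $(x,\xi)\in\Omega$. Since the $X^{\eta}$ have zero drift, their components in $\mathfrak{z}(\xi)$ are constant along $\gamma$. Hence the horizontal subspace of $\mathfrak{z}(\xi)$ at $\gamma(t)$ is independent of $t$. For small $t$, the vertical subspace of $\mathfrak{z}(\xi)$ is its orthogonal complement, and so is also independent of $t$.

Let $(x(s),\xi(s))$ be the horizontal lift of a parallel vector field along a curve in $Q$, starting at $(x,\xi)$ with $x'(0)=w$. The covariant derivative of $\xi(s)$ at $s=0$ is $\mathcal{A}_{w}\xi=-\mathcal{A}_{\xi}w$, where $\mathcal{A}$ is O'Neill's tensor. It differs from $\xi'(0)$ by $\frac{1}{2}[w,\xi]$. If $p$ is an invariant polynomial on $\mathfrak{k}$, then $\nabla p(\xi)\in\mathfrak{z}(\xi)$, and so
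\begin{equation}
\left.\frac{d}{ds}p(\xi(s))\right\vert _{s=0}=-\langle\nabla p(\xi),\mathcal{A}_{\xi}w\rangle. \label{dp}
\end{equation}
Extend $w$ to a horizontal field $w(t)$ along $\gamma$, so that $\mathcal{A}_{\xi}w$ is the vertical part of $w'(0)$. The vertical part $u$ of $\nabla p(\xi)$ is parallel along $\gamma$ and remains vertical, whence $\langle u,w'\rangle=\langle u,w\rangle'=0$. Thus (\ref{dp}) vanishes on $\Omega$, and by continuity everywhere.

It follows that $\xi(s)$ stays in one adjoint orbit. If the curve in $Q$ is a contractible loop, its lift ends at $g\cdot x$ with $g$ in the identity component of $G$. Such a $g$ is a two-sided translation, and so it acts on left-trivialized vectors by the adjoint action.
\end{proof}

\subsection{The irreducible factors}

Each point of $Q$ has a neighborhood that is a product of a flat factor and factors $Q_{i}$ with irreducible holonomy. By the Berger--Simons theorem \cite{Sim}, each $Q_{i}$ either is locally symmetric or has holonomy acting transitively on the unit sphere. The function $a$ is a product over the factors and $S$ is a sum. Equation (\ref{wkb}) always holds at the base point itself, so by varying one factor at a time we see that it holds on each $Q_{i}$. The symmetric case of the next result is a local counterpart of Sz\H{o}ke's theorem \cite{Sz}.

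\begin{proposition}
\label{factors.prop}Each $Q_{i}$ is locally isometric to a compact simple group or has dimension three.
\end{proposition}

\begin{proof}
Suppose first that $Q_{i}$ is locally symmetric. It is of compact type, since its curvature is nonnegative. Let $m_{\alpha}$ be the multiplicities of its restricted roots, and on a Weyl chamber in a flat $\mathfrak{a}$ put
\[
\varpi=\prod_{\alpha>0}\alpha^{m_{\alpha}/2},\qquad\varrho=\prod_{\alpha>0}(\sin\alpha)^{m_{\alpha}/2}.
\]
Then $a=\varpi/\varrho$, and the radial part of the Laplacian is $\varrho^{-2}\operatorname{div}(\varrho^{2}\nabla)$. Thus (\ref{wkb}) says that
\[
\frac{\Delta_{\mathfrak{a}}\varpi}{\varpi}-\frac{\Delta_{\mathfrak{a}}\varrho}{\varrho}
\]
is constant. Along a ray, the first term is a multiple of $r^{-2}$ and the second is a quotient of trigonometric polynomials. Since $r^{-2}$ is not such a quotient, $\Delta_{\mathfrak{a}}\varpi=0$. The leading singularity along the hyperplane of an indivisible root $\alpha$ gives $m_{\alpha}+m_{2\alpha}=2$. If $2\alpha$ is a root, then $m_{\alpha}$ is even, so the root system must be reduced, with all multiplicities equal to $2$. This property characterizes the groups \cite[Theorem 4.4, p.~82]{Loos}.

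Suppose next that the holonomy is transitive, and let $d=\dim Q_{i}\geq2$. By Proposition \ref{holonomy.prop}, the unit vectors $w$ tangent to $Q_{i}$ at $x$ lie in one adjoint orbit. Hence the eigenvalues of $\ad_{w}$ do not depend on $w$, and each tangent vector $\dot{w}$ to the unit sphere is orthogonal to $\mathfrak{z}(w)$. The variation field of $xe^{rw}$ in the direction $\dot{w}$ is
\[
\int_{0}^{r}e^{-s\,\ad_{w}}\dot{w}\,ds.
\]
It is therefore a trigonometric polynomial in $r$, with fixed frequencies and with coefficients analytic in $w$. By (\ref{killing}), the same is true of the fields $X^{\eta}(xe^{rw})$. Let $\mathcal{F}$ be the field of quotients of such functions, for $w$ in a connected coordinate patch. It is closed under differentiation in $r$ and $w$.

Write the metric of $Q_{i}$ in polar coordinates as $dr^{2}+g_{r}$. The coefficients of $g_{r}$ are the inner products of the horizontal parts of the variation fields, so they belong to $\mathcal{F}$. The scalar curvature then belongs to $\mathcal{F}$ as well. Let $\varrho^{2}$ be the density of $g_{r}$ relative to the round metric and let $\varpi=r^{(d-1)/2}$. Again $a=\varpi/\varrho$, and
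\[
\frac{\Delta a}{a}=\frac{(d-1)(d-3)}{4r^{2}}-\frac{\partial_{r}^{2}\varrho}{\varrho}+\varrho\,\Delta_{g_{r}}(\varrho^{-1}).
\]
The last two terms belong to $\mathcal{F}$, because $\varrho^{4}$ does. By (\ref{wkb}), so does the first. Since $r^{-2}\notin\mathcal{F}$, we must have $d=3$.
\end{proof}

To deal with the three-dimensional factors, we use the compactness of $K/G$.\medskip

\begin{proof}[Proof of Theorem \ref{rigid.thm}]
By (\ref{wkb}) and the transport equations, all coefficients after the first vanish in the local heat expansion of $\Delta-S/6$ on $Q_{i}$. By Gilkey's formula \cite{Gil}, the coefficient of $\tau^{2}$ on the diagonal is
\[
\tfrac{1}{180}\left(\Delta S+|\mathrm{Riem}|^{2}-|\Ric|^{2}\right).
\]
In dimension three, $|\mathrm{Riem}|^{2}=4|\Ric|^{2}-S^{2}$, so $\Delta S=-3|\Ric^{0}|^{2}$, where $\Ric^{0}$ is the trace-free Ricci tensor. The other factors have constant scalar curvature by Proposition \ref{factors.prop}. Hence on $Q$,
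\begin{equation}
\Delta_{Q}S=-3\sum_{\dim Q_{i}=3}|\Ric_{i}^{0}|^{2}\leq0. \label{super}
\end{equation}

Let $O\subset K/G$ be the open set of orbifold points. The function $S$ extends to a smooth, nonnegative, superharmonic function on the orbifold $O$. The function $u=\log(1+S)$ then satisfies $\Delta u\leq-|\nabla u|^{2}$. For a compactly supported Lipschitz function $\chi$ on $O$, integration by parts and the Cauchy--Schwarz inequality give
\begin{equation}
\int\chi^{2}|\nabla u|^{2}\leq4\int|\nabla\chi|^{2}. \label{cacc}
\end{equation}
By Theorem \ref{LT.thm}, the complement of $O$ is a compact set of Hausdorff dimension at most $q-3$. We can cover it by finitely many open balls, centered on it, with radii $r_{k}$ such that $\sum r_{k}^{q-2}$ is as small as we please. Let $\chi$ be the minimum of the linear cutoff functions that vanish on these balls and equal $1$ outside their doubles. Then $\int|\nabla\chi|^{2}\leq C\sum r_{k}^{q-2}$, and $\chi=1$ on any given compact subset of $O$ once the radii are small. By (\ref{cacc}), $S$ is constant.

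It now follows from (\ref{super}) that each three-dimensional factor is Einstein, and so has constant curvature. The curvature is nonnegative and the factor is not flat, so it is locally isometric to $SU(2)$. Thus $Q$ is locally isometric to a group near each point. Since $Q$ is connected and locally symmetric, the same group serves at all points.
\end{proof}

\section{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main.thm}]
Point 1 clearly implies Point 2, and Point 3 implies Point 1 by Theorem \ref{unitary.thm}. Assume Point 2. Theorems \ref{pde.thm} and \ref{rigid.thm} give Condition (a). In particular $S$ is constant, and then $V$ is constant by Theorem \ref{pde.thm}. Condition (b) follows from Proposition \ref{sigma.prop}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{examples.cor}]
For Point 1, use right translation to identify $T_{x}K$ with $\mathfrak{k}$. Then $\nu_{x}$ is the fixed space of $\Ad_{x}\circ\tau$. This space is also the Lie algebra of the stabilizer, which acts on it by the adjoint representation. At a principal point $\nu_{x}$ is therefore abelian. It is fixed by $\Ad_{e^{w}x}\circ\tau$ for all $w\in\nu_{x}$, so $\exp(\nu_{x})x$ is a flat horizontal submanifold and $Q$ is flat. Over a wall, the stabilizer is transitive on the unit sphere of the nontrivial summand $\R^{m+1}$ of its adjoint representation. Thus either $\nu_{x}$ is abelian and $m=0$, or this summand is $\mathfrak{su}(2)$ and $m=2$.

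In Point 2 the action is free, so there are no walls.

In Point 3, let $l$ be the first Betti number of the graph. If $l=0$, the action is transitive. If $l=1$, the holonomy around the cycle is a Riemannian submersion onto $K_{0}$, with a rescaled metric. The gauge orbits are the preimages of the conjugacy classes, so (a) and (b) follow from Point 1. If $l\geq2$, the normal representation at the trivial connection is the diagonal adjoint action on $\mathfrak{k}_{0}^{l}$. The normal space at a generic point $(X,Y,\ldots)$ contains both $(X,0,\ldots,0)$ and $(Y,X,0,\ldots,0)$. If the representation were polar, we would have $\langle[\eta,X],Y\rangle=0$ for all $\eta$, that is, $[X,Y]=0$. This fails for generic $X$ and $Y$. By Theorem \ref{LT.thm}, the curvature of $Q$ is unbounded, and (a) does not hold.

In Point 4, $SO(d)/SO(d-1)$ is a round sphere in $\mathfrak{k}_{0}$. Its quotient by $K_{0}$ is the quotient of the $3$-sphere in a Cartan subalgebra by the Weyl group. The walls lie in the root hyperplanes, where the dimension of the orbits drops by $2$.
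\end{proof}

\end{document}
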